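# Unconditional separations for parameterised counting in logspace

Claude

*Autonomous unpublished manuscript*

## Abstract

Haak, Meier, Prakash and Rao introduced four classes for parameterised counting in logarithmic space. They showed that counting homomorphisms from coloured paths is complete for the read-once class, and that this class is the closure of its tail-nondeterministic subclass under reductions.

We determine exactly which homomorphism counting problems lie in that subclass. For decidable pattern classes of bounded arity, they are those of bounded pathwidth. No complexity assumption is used. We also prove that five of the six pairs of classes are distinct, and that neither tail class is closed under monus or under reductions. Separating the sixth pair would prove L ≠ PP. Finally, we strengthen their completeness theorems for first-order counting and for the determinant.

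## 1. Previous and new results

### The classes

We use the model of Haak, Meier, Prakash and Rao [1]. On an input of length n with parameter k, a machine has O(log n) + f(k) work space and reads at most f(k) log n bits from a sequential choice tape, where f is computable. It has random access to the input and can query relations of an input structure. We count its accepting paths. Choice strings that agree on all visited cells give the same path.

A machine is *read-once* if its choice head never moves back. It is a *tail machine* if it stops within f(k) log n steps of its first nondeterministic step. We abbreviate the four resulting classes as follows.

| | unrestricted | tail |
|---|---|---|
| two-way choice tape | #W = #para_W L | #Wt = #para_{W[1]} L |
| read-once | #β = #para_β L | #βt = #para_{β-tail} L |

Reductions are parsimonious para-logspace reductions unless stated otherwise.

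Structures are finite and relational, with relation symbols of positive arity. Their components and their pathwidth pw are those of the Gaifman graph. For a class 𝒜 of structures, p-#Hom(𝒜) asks for the number hom(A,B) of homomorphisms from A ∈ 𝒜 to an arbitrary structure B. The parameter is the size of A. The class 𝒜\* is obtained by giving each element its own unary relation.

A relation may be encoded as a list of tuples in arbitrary order, or as a table addressed by concatenated element names. Our results hold for both encodings.

### Best previous results

The main theorems of [1] include the following.

1. Counting s–t walks of length k is #β-complete, and so is p-#Hom(𝒫\*) for the class 𝒫 of paths. The closure of #βt under reductions is #β.
2. The problem p-#MC(Σ₀) of counting satisfying assignments of a quantifier-free formula is #Wt-complete. Its restriction to formulas that are both local and of bounded arity lies in #βt and is #β-complete.
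3. The parameterised determinant of 0/1 matrices is a difference of two #βt functions, and is #βt-hard under metric reductions.

The class diagram in [1] *assumes* that the classes differ, and I know of no earlier separation between any two of them. That paper asks which classes are closed under monus, F ∸ G = max(F−G,0). It also asks what happens when locality or bounded arity is dropped, what the closure of #Wt is, and whether a natural homomorphism problem is #Wt-complete.

Chen and Müller [2] classify homomorphism counting by treedepth, pathwidth and treewidth. Their classification is up to reductions and gives no separation.

Unconditional pathwidth lower bounds are known for formal polynomials. Komarath, Pandey and Rahul [3] prove that the homomorphism polynomial of a graph H has monotone branching program complexity Θ(n^{pw(H)+1}). Dwivedi, Pago and Seppelt [4] treat symmetric computation.

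These bounds do not apply to #βt. A machine can test that a tuple is absent, can repeat queries, and need only be correct on Boolean inputs. Above all, its deterministic phase reads the whole input and then selects one of polynomially many tails. A given tail may therefore be correct on only a polynomially small fraction of the inputs.

### New results

**Theorem 1 (pathwidth dichotomy).** Let 𝒜 be a decidable class of structures of bounded arity. Then

$$p\text{-}\#\mathrm{Hom}(\mathcal A)\in\#\beta\mathrm t\iff \mathcal A\text{ has bounded pathwidth}.$$

Quantitatively, fix a structure A of arity at most r with pw(A) ≥ r. Suppose a read-once machine counts hom(A,·) and stops within n^{o(1)} steps of its first nondeterministic step. Then, for infinitely many input lengths n, it has at least

$$n^{(\mathrm{pw}(A)+1-r)/(4r)-o(1)}$$

configurations. This holds even if the configuration that starts the tail is an arbitrary function of the input.

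For fixed r and large pathwidth, the exponent is optimal up to a constant factor. The theorem excludes from #βt even the polynomial-time problem of counting homomorphisms from trees.

**Theorem 2 (limits of tail nondeterminism).**

- (a) #β ⊄ #Wt.
- (b) There are F, G ∈ #βt with F ∸ G ∉ #Wt.

**Corollary 3.** Unconditionally,

$$\#\beta\mathrm t\subsetneq\#\mathrm{Wt}\subsetneq\#\mathrm W,\qquad \#\beta\mathrm t\subsetneq\#\beta,\qquad \#\beta\ne\#\mathrm{Wt}.$$

Neither tail class is closed under monus or under reductions.

For the last theorem, recall two definitions from [1]. A quantifier-free formula with atoms θ₁, θ₂, … in left-to-right order is *q-local* if θ_i and θ_j share a variable only when |i−j| ≤ q. For a matrix (a_{ij}), the parameterised determinant p-det is the sum of sgn(π)∏_{π(i)≠i} a_{i,π(i)} over the permutations π that move exactly k points.

**Theorem 4 (stronger completeness).**

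- (a) Counting k-cliques, p-#Hom(𝒦\*) for the class 𝒦 of cliques, and p-#MC(Σ₀) with any fixed arity bound a ≥ 2 are all #Wt-complete.
- (b) For fixed q ≥ 1, p-#MC(Σ₀) for q-local formulas of unbounded arity is #β-complete.
- (c) On 0/1 matrices, p-det is complete for {F−G : F, G ∈ #β} under value-preserving para-logspace reductions.

These results answer the four numbered open problems of [1], except for monus in the two classes without the tail restriction. Section 5 explains the obstacle there.

**Methods.** We hide a weighted generalised inner product at random positions of the input. Almost all accepting paths miss one of its columns, so their number can be computed from short "number on the forehead" messages. Such messages very rarely approximate the inner product, and a union bound over all tails finishes the proof.

We use the Cauchy–Schwarz inequality of Babai, Nisan and Szegedy [5], Esseen's smoothing method, and path cutting as in monotone lower bounds [3]. Discrepancy was used for robust monotone lower bounds in [6].

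## 2. From machines to programs

A *program* over Boolean variables is a directed acyclic multigraph with a designated sink. Each arc is unlabelled or labelled by a literal. Its *size* is the number of nodes. Its *depth* is the largest number of labelled arcs on a path.

A path is *live* on an assignment x if all its labels are true. The program *covers* a function Φ if, for every x, there is a node s(x) with exactly Φ(x) live paths to the sink. The map x ↦ s(x) is unrestricted.

**Lemma 5.** Consider a tail machine and a family of inputs I_x with common length n and parameter k. Suppose every input bit and every answer to a relation query is a constant or a literal of x. Let Φ(x) be the number of accepting paths on I_x. There are S = O_k(n^c) and d = O_k(log n), with c depending only on the machine, such that the following hold.

- (a) There are S multisets of conjunctions, each conjunction having at most d literals, such that for every x one multiset has exactly Φ(x) true members.
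- (b) If the machine is read-once, a program of size at most S and depth at most d covers Φ.

*Proof.* There are O_k(n^{O(1)}) configurations. Let s(x) be the configuration just before the first nondeterministic step, or the halting configuration if there is no such step. We may assume that each step makes at most one query.

For (a), fix a configuration s. List all accepting runs from s within the tail time bound, over all choices and query answers. For each run, take the conjunction stating that its query answers are correct.

For (b), take as nodes the pairs (configuration, time), where a configuration includes the bit under the choice head. Earlier choice bits are never read again. Each step can therefore be represented by one arc for each query answer and each newly read choice bit. Join the accepting nodes to the sink. ∎

## 3. An anti-concentration lemma

For an integer J ≥ 1, put t = J³. Let a₁,…,a_t list each of the numbers 1, 2, 4, …, 2^{J−1} exactly J² times, in nondecreasing order. For a matrix z ∈ {0,1}^{t×m}, put

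$$\zeta_i=\prod_{e=1}^m z_{i,e}.$$

A *message tuple* is a function M(z) = (M₁(z),…,M_m(z)) such that M_e does not depend on column e of z.

**Lemma 6.** Fix m, K, Λ ≥ 1. Let M be a message tuple taking at most 2^{KJ} values. Let T, c₁,…,c_t be real-valued functions of M with a_i/Λ ≤ c_i ≤ Λa_i. Then, for uniform z and every Δ ≥ 1,

$$\Pr\Big[\Big|\sum_i c_i\zeta_i-T\Big|\le\Delta\Big]=O_{m,K,\Lambda}(\Delta\,2^{-J}).$$

*Proof.* Write X = Σc_iζ_i − T, χ(u) = exp(2π√−1·u) and θ₀ = 1/(2Λ).

We use the following standard inequality [5], obtained by applying Cauchy–Schwarz once per column. If h is real-valued and each φ_e is a 0/1 function not depending on column e, then

$$\Big|\mathbb E\,\chi(h(z))\prod_e\varphi_e(z)\Big|^{2^m}\le \mathbb E_{z^0,z^1}\,\chi\Big(\sum_{\epsilon\in\{0,1\}^m}(-1)^{|\epsilon|}h(z^\epsilon)\Big).$$

Here z⁰ and z¹ are independent and uniform, and z^ε takes its column e from z^{ε_e}.

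Fix a value μ of M. Take φ_e = [M_e = μ_e] and h = θΣc_i(μ)ζ_i. The alternating sum of ζ_i is ∏_e(z⁰_{i,e} − z¹_{i,e}). It equals 1 and −1 with probability 2^{−m−1} each, and is otherwise 0. The rows are independent, so

$$\big|\mathbb E\,[M=\mu]\,\chi(\theta X)\big|^{2^m}\le\prod_i\Big(1-2^{-m}\big(1-\cos 2\pi\theta c_i(\mu)\big)\Big).\tag{1}$$

Every factor lies in [0,1].

Suppose θ₀2^{−J} ≤ |θ| ≤ θ₀. Choose j ∈ {0,…,J−1} with θ₀/2 ≤ 2^j|θ| ≤ θ₀. The J² rows with a_i = 2^j satisfy 1/(4Λ²) ≤ |θ|c_i(μ) ≤ 1/2. Their factors in (1) are at most 1−η, where

$$\eta=2^{-m}\big(1-\cos(\pi/(2\Lambda^2))\big)>0.$$

Summing over μ gives

$$|\mathbb E\,\chi(\theta X)|\le 2^{KJ}(1-\eta)^{J^2/2^m}=O(2^{-J}).\tag{2}$$

The Fejér kernel

$$\Big(\frac{\sin\pi\theta_0u}{\pi\theta_0u}\Big)^2=\frac1{\theta_0}\int_{-\theta_0}^{\theta_0}\Big(1-\frac{|\theta|}{\theta_0}\Big)\chi(\theta u)\,d\theta$$

is nonnegative, and is at least 4/π² for |u| ≤ 1. Hence, for every real u,

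$$\Pr[|X-u|\le1]\le\frac{\pi^2}{4\theta_0}\int_{-\theta_0}^{\theta_0}|\mathbb E\,\chi(\theta X)|\,d\theta=O(2^{-J}).$$

Here we bounded the integrand by 1 for |θ| < θ₀2^{−J} and by (2) elsewhere. Finally, cover [−Δ,Δ] by O(Δ) intervals of length 2. ∎

## 4. Proof of Theorem 1

A *fact* of a structure is a relation symbol together with a tuple in that relation. For a fact e, let V(e) be the set of its elements. For a set E′ of facts, let V(E′) be the union of these sets.

### 4.1 The upper bound

This is the usual path decomposition algorithm, as in [2]. The deterministic phase checks the input and computes an optimal path decomposition of A.

The tail then sweeps through the bags. When an element enters a bag, the machine guesses its image, rejects invalid names, and stores the image in a free register. It tests each fact in a bag that contains the elements of that fact.

Accepting paths correspond bijectively to homomorphisms. The machine is read-once, uses O((pw(A)+1) log n) + f(k) space, and has a tail of length f(k) log n. So bounded pathwidth gives membership in #βt.

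### 4.2 The hard inputs

Fix A of arity at most r with pw(A) ≥ r. In Sections 4.2–4.5, implied constants depend only on A. Let C be a component with pw(C) = pw(A). Let V be its universe and E its set of facts, and put κ = |V| and m = |E|.

Let w be the *linear-width* of C. This is the minimum, over orderings of E, of the maximum of |V(E′) ∩ V(E∖E′)| over initial segments E′. For an optimal ordering e₁,…,e_m, the bags

$$V(e_j)\cup\big(V(\{e_1,\dots,e_j\})\cap V(\{e_{j+1},\dots,e_m\})\big)$$

form a path decomposition. Therefore

$$\kappa\ge w\ge \mathrm{pw}(A)+1-r\ge1,\tag{3}$$

and in particular m ≥ 2.

Let N = 2^ℓ be large. Put J = wℓ, and take t and a_i from Section 3. Fix U ⊆ V with |U| = w. Each a_i is a power of two below N^w. We can therefore choose b_{i,v} ∈ [N] with b_{i,v} = N for v ∉ U and

$$\prod_{v\in V}b_{i,v}=a_iN^{\kappa-w}.\tag{4}$$

Introduce a Boolean variable x_{i,e,π} for each i ∈ [t], each e ∈ E and each map π: V(e) → [N]. Call e its *type*. The structure B_x is the disjoint union of the following pieces.

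- **Blocks.** For i ∈ [t], block i has the elements (i,v,p,j) with v ∈ V, p ∈ [N] and j ∈ [b_{i,v}]. Take any e ∈ E and any map on V(e) of the form v ↦ (i,v,π(v),j(v)). The image of e under this map is a *potential fact*. It is present exactly when x_{i,e,π} = 1.
- **Fixed pieces.** There are t copies of the blow-up of A in which every element is replaced by N² twins.
- **Dummy pieces, for list encodings only.** For each potential fact of type e there is a fresh copy of V(e). It carries a copy of e exactly when the potential fact is absent.

In the list encoding, a potential fact and its dummy share one slot of the list. So in either encoding the input length n is independent of x, and every input bit and query answer is a constant or a literal. There are O(tN^{2min(r,κ)}) dummy pieces, and

$$N\le n\le N^{2r+o(1)}.\tag{5}$$

Put Φ(x) = hom(A,B_x).

**Proposition 7.** If a program of size S and depth at most d, where d ≥ 1, covers Φ, then

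$$S^2=\Omega\big(N^w/(t\,d^{2\kappa+1})\big).$$

We may assume d ≤ N, since the bound is otherwise trivial.

Choose x uniformly. Independently, choose y = (y_{i,v}) ∈ [N]^{[t]×V} uniformly. For each i and e, *mark* the variable x_{i,e,π} with π(v) = y_{i,v} for all v ∈ V(e), and call its value z_{i,e}. Conditioned on y and on all unmarked values, the t×m matrix z is uniform.

Call a path or a conjunction *complete* if it contains a marked variable of every type.

### 4.3 Few live paths are complete

Let H be the number of complete live paths from s(x) to the sink.

**Lemma 8.** For every x, with probability at least 1/2 over y,

$$H\le 4^{m+1}\,S\,d\,(d/N)^{\kappa+w}\,\Phi(x).$$

*Proof.* Fix x. For a node u, let α_u count the live paths from s(x) to u whose last arc is labelled. Let β_u count the live paths from u to the sink. Each path has at most d labelled arcs, so

$$\sum_u\alpha_u\beta_u\le d\,\Phi(x).\tag{6}$$

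Say that a path *meets* E′ ⊆ E if it contains a marked variable of every type in E′. For this to happen, each v ∈ V(E′) needs a variable x_{i,e,π} on the path with v ∈ V(e) and π(v) = y_{i,v}. For a fixed path and a fixed v, this has probability at most d/N. The events for different v involve disjoint coordinates of y. Thus a fixed path meets E′ with probability at most (d/N)^{|V(E′)|}.

Call E′ *wide* if |V(E′)| + |V(E∖E′)| ≥ κ+w. A complete path orders the types by their first marked occurrences. By the definition of w, some initial segment E′ of this ordering is wide, and E′ is nonempty because w ≥ 1. Cut the path just after the first marked occurrence of the last type in E′. The prefix meets E′ and the suffix meets E∖E′.

Let α_u^{E′} be the number of paths counted by α_u that meet E′. Let β_u^{E′} be the number of paths counted by β_u that meet E∖E′. We have shown that

$$H\le\sum_{E'\text{ wide}}\sum_u\alpha_u^{E'}\beta_u^{E'}.$$

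Now use subadditivity of the square root, Cauchy–Schwarz twice, and (6):

$$\begin{aligned}
\mathbb E\sqrt H&\le\sum_{E'\text{ wide}}\sum_u\sqrt{\mathbb E\alpha_u^{E'}\;\mathbb E\beta_u^{E'}}\\
&\le 2^m(d/N)^{(\kappa+w)/2}\sum_u\sqrt{\alpha_u\beta_u}\\
&\le 2^m(d/N)^{(\kappa+w)/2}\sqrt{S\,d\,\Phi(x)}.
\end{aligned}$$

Markov's inequality finishes the proof. ∎

### 4.4 Linearising the homomorphism count

Fix y and all unmarked values, so that everything is a function of z. We have Φ = ∏_D hom(D,B_x), where D ranges over the components of A.

A homomorphism from a connected D lands in a single piece. Expand hom(D,B_x) as a sum of conjunctions, one for each map into a piece that is a homomorphism for some x.

A conjunction from a fixed piece has no variable. A conjunction from a dummy piece has at most one. Neither is complete, since m ≥ 2. A complete conjunction from block i contains all of z_{i,1},…,z_{i,m} positively, so it becomes either 0 or ζ_i.

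Fix an order of the types, and group the incomplete conjunctions by the first type for which they contain no marked variable. This gives

$$\hom(D,B_x)=g_D+\sum_ic_{D,i}\,\zeta_i,\qquad g_D=\sum_{e\in E}g_{D,e}.\tag{7}$$

The c_{D,i} are nonnegative constants. Each g_{D,e} takes integer values between 0 and N^{O(1)} and does not depend on column e.

Write |D| for the number of elements of D. For every z,

$$g_D\ge tN^{2|D|},\qquad g_C=O(tN^{2\kappa}).\tag{8}$$

The lower bound comes from the fixed pieces. For the upper bound, the 2t blocks and fixed pieces have O(N²) elements each, and the O(tN^{2κ}) dummy pieces have O(1) elements each.

A map with a complete conjunction in block i must, for every v ∈ V, send some element of D to an element (i,v,y_{i,v},j). These are κ distinct elements of D. Conversely, when D = C, every map v ↦ (i,v,y_{i,v},j(v)) contributes ζ_i. By (4),

$$c_{D,i}=O\big(a_iN^{\kappa-w}N^{2(|D|-\kappa)}\big),\qquad c_{C,i}\ge a_iN^{\kappa-w}.\tag{9}$$

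Define

$$\rho=\frac1{tN^{\kappa+w}},\qquad \Gamma=\prod_Dg_D,\qquad c_i=\frac1\rho\sum_D\frac{c_{D,i}}{g_D}.$$

By (8) and (9), there is a Λ depending only on A such that

$$a_i/\Lambda\le c_i\le\Lambda a_i.\tag{10}$$

Put u_D = Σ_i c_{D,i}ζ_i/g_D. Since Σa_i ≤ tN^w, we have u_D = O(N^{−κ}). Therefore

$$\frac\Phi\Gamma=\prod_D(1+u_D)=1+\rho\sum_ic_i\zeta_i+O(N^{-2\kappa}).\tag{11}$$

In particular, Φ = O(Γ). Since κ ≥ w, the error term in (11) is O(tρ).

### 4.5 Proof of Proposition 7

Keep y and the unmarked values fixed, and fix a node s. Consider the live paths from s to the sink for which e is the first type with no marked variable on the path. Let P_{s,e} be their number, truncated at max_x Φ(x) = N^{O(1)}. Then P_{s,e} does not depend on column e.

It follows that

$$M_e=\big((g_{D,e})_D,\;P_{s,e}\big)$$

defines a message tuple with N^{O(1)} = 2^{O(J)} values. This tuple determines Γ, all the c_i, and

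$$T_s=\frac1\rho\Big(\frac1\Gamma\sum_eP_{s,e}-1\Big).$$

By (10) and Lemma 6, for every Δ ≥ 1,

$$\Pr\Big[\Big|\sum_ic_i\zeta_i-T_s\Big|\le\Delta\Big]=O(\Delta N^{-w}).\tag{12}$$

The bound is uniform in the conditioning. It therefore also holds over the full choice of (x,y), for each fixed s.

For s = s(x) the truncation has no effect, and Σ_e P_{s,e} = Φ − H. By (11),

$$\Big|\sum_ic_i\zeta_i-T_{s(x)}\Big|\le\frac{H}{\rho\Gamma}+O(t).$$

By Lemma 8, there is a number Δ = O(S d^{2κ+1} t) that bounds the right side with probability at least 1/2. A union bound over the S nodes in (12) gives

$$\tfrac12\le O\big(S^2d^{2\kappa+1}t\,N^{-w}\big).\qquad∎$$

### 4.6 Conclusion

Consider a read-once machine with S₀ configurations and a tail of length n^{o(1)}. The construction in Lemma 5(b) gives a program covering Φ, of size S₀n^{o(1)} and depth n^{o(1)}. Since t = O(log³N), Proposition 7 together with (3) and (5) gives

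$$S_0\ge N^{w/2-o(1)}\ge n^{(\mathrm{pw}(A)+1-r)/(4r)-o(1)}.$$

If p-#Hom(𝒜) ∈ #βt, then S₀ = O_A(n^c) for all A ∈ 𝒜, with c independent of A. Hence pw(A) ≤ 4rc + r for all A ∈ 𝒜. Together with Section 4.1, this proves Theorem 1. ∎

## 5. Proofs of Theorem 2 and Corollary 3

### The functions

For k, ℓ ≥ 1, put N = 2^ℓ, J = kℓ and m = k+1. Take t and a_i from Section 3. Read an input x of length tmN with parameter k as a t×m array of strings u_{i,e} ∈ {0,1}^N. The length and k determine ℓ. On all other inputs, the functions below are 0.

Writing |u| for Hamming weight, define

$$\Psi=\sum_ia_i\prod_e\big[\,|u_{i,e}|>N/2\,\big],\qquad Q=\sum_ia_i\prod_e\big(|u_{i,e}|-N/2\big).$$

We have Ψ ∈ #β. The machine guesses i, checks the m majorities deterministically, and guesses log₂a_i further bits.

Also Q = F − G for some F, G ∈ #βt. After computing ℓ, the machine guesses i and log₂a_i further bits, and sets a sign to +. For each e it then chooses one of two actions:

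- guess a position of u_{i,e}, and reject unless that position holds a 1;
- guess ℓ−1 bits and flip the sign.

Let F and G count the surviving paths with sign + and − respectively. Expanding the product shows F − G = Q. Addresses need only concatenation and arithmetic on O(log(J+1))-bit numbers. So the tail has length O(mJ) = O(k² log n).

### The lower bound

Independently for each (i,e), generate u_{i,e} as follows.

1. Mark a uniformly random position y_{i,e}.
2. Set a uniformly random set of exactly N/2 unmarked positions to 1, and the other unmarked positions to 0.
3. Put a uniform bit z_{i,e} at the marked position.

On every resulting input,

$$\Psi=F\mathbin{∸}G=\sum_ia_i\zeta_i\le tN^k.$$

It suffices to show that no tail machine counts this value on all these inputs.

Suppose one does. Take c from Lemma 5, fix k > c, and let ℓ → ∞. Lemma 5(a) gives S ≤ N^{c+o(1)} multisets of conjunctions with at most d = O(log N) literals. Let s(x) be the index of a multiset that is correct on x. Call a conjunction *complete* if it contains a marked position in every column.

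Conditioned on x, the marks are independent. Each mark is uniform on the N/2 zeros of its string if z_{i,e} = 0, and on the N/2+1 ones if z_{i,e} = 1. So a fixed conjunction is complete with conditional probability at most (2d/N)^m.

Multiset s(x) has at most tN^k true members. The probability that one of them is complete is therefore at most

$$tN^k(2d/N)^{k+1}=o(1).$$

For each s, let P_{s,e} count the true members of multiset s for which e is the first column with no marked position in the conjunction. Truncate this number at tN^k. We have shown that, with probability 1−o(1),

$$\sum_ia_i\zeta_i=\sum_eP_{s,e}\quad\text{for some }s.\tag{13}$$

Now fix s, and condition instead on the marks and the unmarked bits. Then z is uniform, and (P_{s,e})_e is a message tuple with 2^{O(J)} values. By Lemma 6 with c_i = a_i, the equality in (13) has probability O(N^{−k}) for this s.

So (13) has probability at most N^{c−k+o(1)} = o(1). This contradiction proves both parts of Theorem 2. ∎

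### Proof of Corollary 3

The inclusions hold by definition. The problem p-#Hom(𝒦\*) lies in #Wt by Theorem 4(a), and lies outside #βt by Theorem 1. The function Ψ lies in #β and #W but in neither tail class, which gives the other separations.

By [1], Ψ reduces to a function in #βt. So neither tail class is closed under reductions. The statement about monus follows from Theorem 2(b). ∎

### The remaining cases

**Proposition 9.** If L = PP, then #β = #W and this class is closed under monus.

*Proof.* Let F, G ∈ #W. After padding the input by a computable function of k, both become #P functions. So the bits of F ∸ G are computable in P^{PP}, which equals L under the hypothesis. Thus F ∸ G has at most f(k) log n bits, each computable in para-logspace.

A read-once machine guesses a number of this length, most significant bit first, and accepts if the number is smaller than F ∸ G. Hence F ∸ G ∈ #β. Taking G = 0 gives #W ⊆ #β. ∎

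So separating #β from #W, or refuting closure under monus for either class, would prove L ≠ PP. In the other direction, if #β is closed under monus, then the function 1 ∸ F shows that the decision class para_β L = PATH is closed under complement. That is a question of Chen and Müller [2], and we do not settle it.

## 6. Proof of Theorem 4

**(a)** For membership, guess all the elements on the choice tape. For each atom, reread its boundedly many arguments and make one query. For cliques, also check that the guessed vertices are increasing. This takes f(k) log n steps.

For hardness, take a tail machine and an input. Put ℓ = ⌈log n⌉, and let gℓ bound the length of the tail, where g = g(k). The reduction first runs the deterministic phase, obtaining a configuration s.

Let configurations also record the position of the choice head and the number of choice cells visited. Treat halting configurations as fixed points. Accepting paths correspond bijectively to the strings Y₁⋯Y_g, with Y_j ∈ {0,1}^ℓ, that lead to acceptance and are 0 on all unvisited cells.

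An *epoch* consists of a configuration together with contents for the at most three blocks Y_j within distance ℓ of its choice head. An epoch Z determines the configuration next(Z) reached ℓ steps later. Discard the epochs that violate the space bound or pass choice cell gℓ. There are f(k)n^{O(1)} epochs, and next is computable in para-logspace.

Take variables Y₁,…,Y_g ranging over blocks and Z₁,…,Z_g ranging over epochs. Impose these constraints:

- Z₁ starts at s, and next(Z_g) is accepting;
- Z_{i+1} starts at next(Z_i);
- if Z_i specifies block j, then it agrees with Y_j;
- Y_j is 0 on the cells that next(Z_g) records as unvisited.

Every constraint is unary or binary, and the solutions correspond bijectively to accepting paths.

Build a graph with one colour class per variable. The class consists of the values satisfying that variable's unary constraints. Join compatible values in different classes. The solutions are then exactly the 2g-cliques. They are also the homomorphisms from K\*_{2g}, and the satisfying assignments of

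$$\bigwedge_iC_i(x_i)\wedge\bigwedge_{i<j}E(x_i,x_j).$$

This proves hardness for all three problems. In particular, the closure of #Wt consists exactly of the functions that reduce to counting k-cliques.

**(b)** Hardness already holds for arity 2, by [1]. For membership, regard equality as the diagonal relation. Every relation has at most n tuples, so a pointer to a tuple takes O(log n) bits, whatever the arity.

Process the atoms θ₁, θ₂, … in order, guessing each variable at its first occurrence. An atom is *active* if one of its variables has been guessed and the atom has not yet been evaluated. For each active atom, keep a pointer to the first tuple of its relation that agrees with its constants and with all values guessed so far. Keep ⊥ if there is no such tuple. When an atom becomes active, first initialise its pointer using its constants alone.

When a variable x receives a value b, update each atom containing x whose pointer is not ⊥. Search for the first tuple that agrees with the old tuple on the previously fixed positions and has b at all positions of x. Then discard b.

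Once all its variables are guessed, θ_i is true exactly when its pointer is not ⊥. Record this truth value and release the pointer. Atoms without variables are evaluated directly. At the end, evaluate the formula from the recorded truth values.

While θ_i is processed, locality implies that only θ_i,…,θ_{i+q} can be active. The machine is therefore read-once and uses O(q log n) + f(k) space. It has one accepting path for each satisfying assignment.

**(c)** Membership is proved in [1]. Let F, G ∈ #β. By [1], each reduces to counting s–t walks whose length is bounded in terms of the parameter.

Unroll the two digraphs into layers, identify their sources, and add a return path from each target to the common source. Choose the lengths of these paths so that, for one odd h ≥ 3 bounded in terms of the parameter, there are exactly F cycles of length h+2 and G cycles of length h. There are no other cycles, and all of them contain the source. Now add one disjoint 2-cycle.

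A permutation that is supported on this digraph and moves exactly h+2 points has one of two forms. It is either a cycle of length h+2, with sign +1, or a cycle of length h together with the 2-cycle, with sign −1. Hence p-det of the adjacency matrix, with parameter h+2, equals F − G. ∎
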